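\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quasidiscs and Hurwitz continued fractions]{Quasidiscs and the failure of Serret's theorem for Hurwitz continued fractions}
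\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The natural extension of the Hurwitz continued fraction map, constructed by Ei, Ito, Nakada, and Natsui, is described by twelve compact subsets of the Riemann sphere. Computer pictures suggest that they are bounded by fractal Jordan curves. We prove that each of them is a closed quasidisc, and that their boundaries have no tangents and a common Hausdorff dimension $\delta\in(1,2)$. We also show that $\delta$ is exactly the Hausdorff dimension of the set of complex numbers for which Serret's theorem on the tails of equivalent numbers fails.
\end{abstract}

\maketitle

\section{Introduction}

Every irrational number $x\in(0,1)$ has a regular continued fraction
\[
x=\cfrac{1}{a_1+\cfrac{1}{a_2+\ddots}},
\]
whose truncations $p_n/q_n$ are its convergents. Two classical facts motivate this paper. First, the ratios $-q_n/q_{n-1}$, which record the past of an expansion, fill a dense subset of the half-line $(-\infty,-1]$ as $x$ and $n$ vary. This half-line is the fibre of the natural extension of the Gauss map, and it explains the Gauss density:
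\[
\int_{-\infty}^{-1}\frac{dw}{(x-w)^2}=\frac1{1+x}.
\]
Second, by a theorem of Serret, two irrational numbers are equivalent under $\mathrm{GL}_2(\Z)$ if and only if their expansions have a common tail.

Neither fact carries over unchanged to the complex algorithm of Hurwitz \cite{Hur}. Let $[z]$ be the Gaussian integer for which $z-[z]$ belongs to
\[
\F:=\left\{z\in\C:-\tfrac12\le\re z<\tfrac12,\ -\tfrac12\le\im z<\tfrac12\right\}.
\]
The Hurwitz map is $T(z)=1/z-[1/z]$, for $z\in\F\setminus\{0\}$. It produces partial quotients in $\Z[i]$ and convergents $p_n/q_n$ in the usual way. The unit circles centred at the Gaussian integers cut the interior of $\F$ into twelve open \emph{cells}. For $z$ in a cell, define
\[
V(z):=\overline{\left\{-\frac{q_n(x)}{q_{n-1}(x)}:\ x\in\F,\ n\ge0,\ T^n(x)=z\right\}}\subseteq\Chat .
\]
The words that can precede $z$ in an expansion depend only on its cell, and hence so does $V(z)$; see \cite{EINN}. Ei, Ito, Nakada, and Natsui \cite{EINN} proved that these twelve sets are the fibres of the natural extension of $T$. In particular, the invariant density of $T$ is proportional to
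\[
\int_{V(z)}\frac{dA(w)}{|z-w|^4}.
\]
They also studied the tiling and connectivity properties of the fibres. The construction was later extended to the other Euclidean imaginary quadratic fields \cite{ENN22,ENN23}, and the density is studied in \cite{Hen,HV}.

The pictures in \cite{EINN} show regions that seem to be bounded by fractal Jordan curves. To our knowledge, it has remained open whether the boundaries are Jordan curves, and whether their dimension exceeds $1$. Our first result settles the topological question in a strong form. Recall that a \emph{closed quasidisc} is the image of a closed disc under a quasiconformal homeomorphism of $\Chat$.

\begin{theorem}\label{T:disc}
For every $z$ in a cell, $V(z)$ is a closed quasidisc. In particular, $\partial V(z)$ is a Jordan curve.
\end{theorem}

The proof never parametrizes the boundary. We regard the algorithm as steepest descent towards $z$ on the Gaussian Farey graph, so that $V(z)$ becomes the closure of a basin. Reflections in the sides of $\F$ confine the descent paths so tightly that every vertex can be joined to its successor by an explicit arc, well inside the basin of that successor.

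As a first application of Theorem~\ref{T:disc} and its proof, we show that the boundaries are fractal. We write $\cH^\delta$ for the $\delta$-dimensional Hausdorff measure.

\begin{theorem}\label{T:dim}
There is a number $\delta$ with $1<\delta<2$ such that, for every $z$ in a cell,
\[
0<\cH^\delta(\partial V(z))<\infty .
\]
Moreover, $\partial V(z)$ has a tangent at none of its points.
\end{theorem}

The number $\delta$ is the zero of the pressure of an explicit system of M\"obius maps, indexed by a finite graph with six vertices (see \eqref{E:delta}).

The second application concerns Serret's theorem. For $z\in\C\setminus\Q(i)$, put $z_n:=T^n(z-[z])$. We say that $z$ and $z'$ have a \emph{common tail} if $z'_n=\eps z_m$ for some $m,n\ge0$ and some unit $\eps$ of $\Z[i]$. The unit is needed because $T(iz)=-iT(z)$ for almost every $z$. Define
\[
\cS:=\{z\in\C\setminus\Q(i):\ \text{$z$ and $\gamma z$ have no common tail for some }\gamma\in\mathrm{GL}_2(\Z[i])\}.
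\]
Lakein \cite{Lak} observed that Serret's theorem can fail for complex continued fractions. Lukyanenko and Vandehey \cite{LV} proved that it holds almost everywhere for a wide class of algorithms, including that of Hurwitz. We determine the size of the exceptional set.

\begin{theorem}\label{T:serret}
The Hausdorff dimension of $\cS$ is the number $\delta$ of Theorem~\ref{T:dim}. More precisely, $\cS$ has positive and $\sigma$-finite $\cH^\delta$-measure.
\end{theorem}

The two dimensions agree because both sets come from pairs of neighbouring descent paths that do not merge. Followed backwards, such pairs converge to $\partial V(z)$. They can be followed forwards forever precisely when Serret's theorem fails.

The paper is organized as follows. Section~\ref{S:not} fixes notation. In Section~\ref{S:desc} we introduce the descent and prove the confinement estimates. Theorem~\ref{T:disc} is proved in Section~\ref{S:disc}. In Section~\ref{S:dim} we state Proposition~\ref{P:markov}, a finite computation, and prove Theorem~\ref{T:dim}. Theorem~\ref{T:serret} is proved in Section~\ref{S:serret}, and Proposition~\ref{P:markov} in Section~\ref{S:markov}.

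\section{Notation}\label{S:not}

\begin{enumerate}[label=\roman*.]
\item The group of units is $\cU:=\{\pm1,\pm i\}$. A \emph{rotation} is a map $w\mapsto\eps w$ with $\eps\in\cU$.
\item We write $\D(a)$ and $\oD(a)$ for the open and closed discs of radius $1$ centred at $a$.
\item A \emph{cusp} is a point of $\cP:=\Q(i)\cup\{\infty\}$. We write cusps as reduced fractions $p/q$, with $\infty=1/0$.
\item Two cusps $p/q$ and $p'/q'$ are \emph{adjacent} if $|pq'-p'q|=1$. This defines the \emph{Farey graph}, which is connected by the Euclidean algorithm. The neighbours of $\infty$ are the Gaussian integers.
\item The group $\Gamma:=\mathrm{PGL}_2(\Z[i])$ acts transitively on ordered pairs of adjacent cusps. The stabilizer of $(\infty,0)$ is the group of rotations.
\item A \emph{mirror} is an image of $\{\re w=\frac12\}\cup\{\infty\}$ under $\Gamma$. The lines containing the sides of $\F$ are mirrors, and so are the circles $\partial\D(a)$, $a\in\Z[i]$. A point is \emph{generic} if it lies on no mirror. Generic points are dense, and they are not cusps.
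\item We write $A\ll B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\ll B\ll A$.
\end{enumerate}

\section{Descent on the Farey graph}\label{S:desc}

The geometric view of complex continued fractions goes back to Ford \cite{Ford}; see \cite{NNT} for the language of Farey graphs.

\subsection{Orbits and basins}
Fix a generic point $z$, called the \emph{target}. The \emph{height} of a cusp $c=p/q$ is $h(c)=h_z(c):=|qz-p|$. For $\gamma\in\Gamma$ we have
\[
h_{\gamma z}(\gamma c)=|\gamma'(z)|^{1/2}h_z(c).
\]
The \emph{successor} $s(c)=s_z(c)$ is the neighbour of $c$ of least height. It is unique, because $s(\infty)=[z]$ is unique and $s_{\gamma z}(\gamma c)=\gamma s_z(c)$. We will often use this equivariance to move a cusp to $\infty$, and we then keep the letter $z$ for the new target. For instance, it gives
\begin{equation}\label{E:decay}
h(s(c))\le h(c)/\sqrt2 .
\end{equation}
Hence the \emph{orbit} $c,s(c),s^2(c),\dots$ consists of distinct cusps and converges to $z$. We call $c$ a \emph{child} of $s(c)$. The \emph{basin} of $c$ is
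\[
\cB(c):=\{c'\in\cP: s^n(c')=c\text{ for some }n\ge0\}.
\]
With it we associate a closed set and an open set,
\[
B(c):=\overline{\cB(c)},\qquad U(c):=\Chat\setminus\overline{\cP\setminus\cB(c)} .
\]

To relate this to continued fractions, let $x$ be generic, put $x_n=T^n(x-[x])$, and let
\[
M_n(w):=\frac{p_n(x)+p_{n-1}(x)w}{q_n(x)+q_{n-1}(x)w}\qquad(n\ge0).
\]
Then $M_n\in\Gamma$ and $s_{x_n}(\infty)=0$. By equivariance and induction,
\begin{equation}\label{E:Mn}
M_n(x_n)=x,\qquad M_n(\infty)=s_x^n(\infty),\qquad M_n(0)=s_x^{n+1}(\infty).
\end{equation}

\begin{lemma}\label{L:fibre}
If $z\in\F$ is generic, then $V(z)=B(\infty)$.
\end{lemma}

\begin{proof}
If $T^n(x)=z$, then \eqref{E:Mn} shows that $s_z^n$ maps $M_n^{-1}(\infty)=-q_n/q_{n-1}$ to $\infty$.

Conversely, suppose that $s_z^n(c)=\infty$. Choose $\gamma\in\Gamma$ with $\gamma c=\infty$ and $\gamma s_z(c)=0$, and put $x=\gamma z\in\F$. By \eqref{E:Mn}, $M_n^{-1}\gamma$ fixes $\infty$ and $0$, so it is a rotation taking $z$ to $T^n(x)$. Since $T(\eps x)=\eps^{-1}T(x)$ for $\eps\in\cU$, we may compose $\gamma$ with a rotation to arrange that $T^n(x)=z$. Then $\gamma=M_n$ and $c=-q_n/q_{n-1}$.
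\end{proof}

\subsection{Barriers}
The first barrier comes from reflection. Reflections in the sides of $\F$ are also used in \cite{GGH}, to rewrite the expansions of points on those sides, and in \cite{NNT}, to compare paths in Farey graphs.

\begin{lemma}\label{L:mirror}
Let $D$ be the component of the complement of a mirror that does not contain $z$. If $c\in D$, then $\cB(c)\subseteq D$.
\end{lemma}

\begin{proof}
We may assume that the mirror is $\re w=\frac12$. It suffices to show that each child $c'=p'/q'$ of $c=p/q$ lies in $D$. The reflection $w^*:=1-\overline w$ preserves adjacency and the absolute values of denominators. Since $c^*$ is closer to $z$ than $c$ is, we have $h(c^*)<h(c)$.

If $c'$ lies on the mirror, then $c^*$ is a neighbour of $c'$, which contradicts $s(c')=c$. Suppose that $c'$ lies on the same side as $z$. The number $2|q|^2(\re c-\frac12)$ is a non-zero integer, and likewise for $c'$. Thus
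\[
\frac1{|qq'|}=|c-c'|\ge\frac1{2|q|^2}+\frac1{2|q'|^2}\ge\frac1{|qq'|}.
\]
Equality throughout forces $c'=c^*$. Then $h(c')<h(c)$, which contradicts \eqref{E:decay}.
\end{proof}

In particular,
\begin{equation}\label{E:unit}
B(a)\subseteq\oD(a)\quad\text{whenever }a\in\Z[i]\text{ and }|z-a|>1 .
\end{equation}
The second barrier is the square grid.

\begin{lemma}\label{L:grid}
\begin{enumerate}[label=\roman*.]
\item Two adjacent finite cusps never lie strictly on opposite sides of a line $\re w=k$ or $\im w=k$, with $k\in\Z$.
\item Let $a,b\in\Z[i]$ satisfy $|a-b|=1$, $|z-a|>1$, and $|z-b|>1$. Then the orbit of every cusp in the segment $[a,b]$ contains $a$ or $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
i. A cusp $p/q$ off such a line is at distance at least $|q|^{-2}$ from it, and $|q|^{-2}+|q'|^{-2}>|qq'|^{-1}$.

ii. We may assume that $[a,b]=[0,1]$. Let $c=p/q\in(0,1)$, with $p,q\in\Z$ and $q\ge2$. Then $|z-c|>\frac12$. If $\gamma\in\mathrm{SL}_2(\Z)$ maps $c$ to $\infty$, we get
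\[
|\im\gamma z|=\frac{|\im z|}{q^2|z-c|^2}\le\frac1{q^2|z-c|}<\frac12 .
\]
So $[\gamma z]\in\Z$, and $s(c)=\gamma^{-1}[\gamma z]$ is a real neighbour of $c$. It is finite and within $1/q$ of $c$, so it belongs to $[0,1]$. The orbit must eventually leave $[0,1]$, and it can do so only from an endpoint.
\end{proof}

Define
\[
N:=\{a\in\Z[i]:|z-a|<1\},\qquad E:=N+\cU,\qquad K:=\bigcup_{a\in E}\oD(a).
\]
A Gaussian integer $a$ is a child of $\infty$ if and only if $1/(z-a)\in\F$, that is, if and only if $|z-a-\eps|>1$ for all $\eps\in\cU$. Therefore \emph{the children of $\infty$ are the points of $\Z[i]\setminus E$}. They have height greater than $1$, so $N\subseteq E$.

\begin{proposition}\label{P:outer}
Every cusp outside $\cB(\infty)$ belongs to $K$.
\end{proposition}

\begin{proof}
For $a\in N$, let $Q_a$ be the open square with vertices $a\pm1\pm i$, and let $Q$ be the union of these squares. The four discs $\oD(a+\eps)$, $\eps\in\cU$, cover $Q_a$. Hence $z\in Q\subseteq K$.

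Let $c\notin Q$ be a cusp whose orbit avoids $\infty$. The orbit contains a cusp $c'\notin Q$ with $s(c')\in Q_a$ for some $a\in N$. By Lemma~\ref{L:grid}.i, $c'\in\partial Q_a$. As $c'\notin Q$, either $c'\in\Z[i]\setminus N$, or $c'$ is interior to a unit segment of the grid with no endpoint in $N$. By Lemma~\ref{L:grid}.ii, in both cases the orbit contains some $b\in\Z[i]\setminus N$. This $b$ is not a child of $\infty$, so $b\in E$. Finally, $c\in\oD(b)$ by \eqref{E:unit}.
\end{proof}

\subsection{The view from the target}
On $\Chat\setminus\{z\}$ we use the coordinate $u=1/(w-z)$ and the metric
\[
d(w,w'):=\left|\frac1{w-z}-\frac1{w'-z}\right|.
\]
We denote its open balls by $\Delta(w;r)$. The \emph{size} of a cusp is $\rho(c):=h(c)^{-2}$. When we apply $\gamma\in\Gamma$ to everything, including the target, the $u$-plane undergoes a similarity. Distances and sizes are then multiplied by the same factor $|\gamma'(z)|^{-1}$. A direct calculation gives
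\begin{equation}\label{E:sep}
d(c,c')=|pq'-p'q|\sqrt{\rho(c)\rho(c')}\qquad(c=p/q,\ c'=p'/q').
\end{equation}
In particular, the cusps of size at least $r$ are $r$-separated.

\begin{corollary}\label{C:tiles}
Let $c,c'$ be cusps.
\begin{enumerate}[label=\roman*.]
\item We have $\Delta(c;\rho(c)/3)\subseteq U(c)\subseteq B(c)\subseteq\Delta(c;4\rho(c))$.
\item If $c'\in\cB(c)$, then $U(c')\subseteq U(c)$. If neither cusp is in the basin of the other, then $U(c')\cap B(c)=\emptyset$.
\item We have $U(c)\cap\cP=\cB(c)$ and $\overline{U(c)}=B(c)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For i, take $c=\infty$ and $z\in\F$. The first inclusion holds because $K\subseteq\{|w-z|\le3\}$, and the second because the cusps are dense. Lemma~\ref{L:mirror} gives $|w|\ge1$ on $B(\infty)$, so $|w-z|>\frac14$ there. This is the third inclusion. Part ii holds because two basins are nested or disjoint. Part iii follows from i and ii.
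\end{proof}

Qualitatively, part i is known. The outer bound reflects the monotonicity of $|q_n|$ \cite{Hur}, and the inner bound amounts to the existence of a Legendre constant \cite{ENN22}. For the next section we need the exact shape of $K$.

\section{Proof of Theorem \ref{T:disc}}\label{S:disc}

\subsection{Arcs inside basins}

\begin{lemma}\label{L:ray}
Every cusp $c$ is joined to $s(c)$ by an arc $\ell$ such that
\[
\Delta\big(w;\rho(s(c))/2000\big)\subseteq U(s(c))\qquad\text{for all }w\in\ell .
\]
\end{lemma}

\begin{proof}
We may assume that $s(c)=\infty$, so that $c\in\Z[i]\setminus E$. The real parts of the points of $N$ differ by at most $1$, and $E=N\cup(N+\cU)$. Thus $E$ meets each horizontal row of $\Z[i]$ in a set of consecutive points. It follows that one of the two horizontal rays from $c$ contains no point of $E$. Let $\ell$ be that ray, together with $\infty$.

Let $y\notin U(\infty)$, so that $y\in K$. We claim that $|w-y|\ge1/200$ for all finite $w\in\ell$. Every Gaussian integer $b\in\ell$ is a child of $\infty$, so $y\notin U(b)$. Corollary~\ref{C:tiles}.i and $|b-z|>1$ give
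\[
|y-b|\ge\frac{|y-z|}{3|b-z|}\ge\frac{1-|y-b|}{3},
\]
that is, $|y-b|\ge\frac14$. This proves the claim when $w$ is within $\frac18$ of such a $b$. Any other finite $w\in\ell$ is at distance at least $\sqrt{1+1/64}>1+1/200$ from every Gaussian integer off $\ell$. It is therefore at distance more than $1/200$ from $K$, and the claim follows.

Since $|y-z|\le3$, for $y\ne z$ we obtain
\[
d(w,y)=\frac{|w-y|}{|w-z|\,|y-z|}\ge\frac{|w-y|}{3(3+|w-y|)}>\frac1{2000}.
\]
The case $w=\infty$ is covered by Corollary~\ref{C:tiles}.i.
\end{proof}

Since $V(z)$ depends only on the cell, we fix a generic $z\in\F$. Put
\[
B:=B(\infty)=V(z),\qquad U:=U(\infty),\qquad W:=\Chat\setminus B,\qquad J:=\partial B,
\]
and $t_k:=s^k(\infty)$ for $k\ge0$. Distances, segments, and boundedness now refer to the $u$-plane. Let $M:=16000$. A path in an open set $\Omega$, starting at $c$, is \emph{thick} if
\[
\Delta\big(w;d(c,w)/M\big)\subseteq\Omega\qquad\text{for every $w$ on the path.}
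\]

\begin{lemma}\label{L:thick}
Every cusp in $\cB(\infty)$ is joined to $\infty$ by a thick path in $U$. Every other cusp is the initial point of an unbounded thick path in $W$.
\end{lemma}

\begin{proof}
Given $c$, put $c_j=s^j(c)$ and concatenate the arcs of Lemma~\ref{L:ray}. If $w$ is on the arc ending at $c_j$, then $c,w\in U(c_j)$, so $d(c,w)\le8\rho(c_j)$. Hence the path from $c$ to $c_j$ is thick in $U(c_j)$. This proves the first assertion. It also proves the second when no $c_j$ equals any $t_k$, since then $U(c_j)\subseteq W$ for all $j$.

In the remaining case, let $m$ be the least index such that $c_m=t_k$ for some $k$. Then $k\ge1$. Put $b=t_{k-1}$. Put $a=c_{m-1}$ if $m\ge1$, and $a=c$ if $m=0$. After moving $t_k$ to $\infty$, the cusp $b$ becomes a child of $\infty$, while $a$ becomes $\infty$ or a different Gaussian integer. By \eqref{E:unit}, there is therefore a closed round disc in the $u$-plane that contains $B(b)\supseteq B$ and does not have $a$ in its interior. If $m=0$, it does not contain $a$ at all.

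Follow the path from $c$ to $a$, and then the straight ray from $a$ pointing away from the centre of this disc. Every $w$ on the ray satisfies $d(w,B)\ge d(w,a)$, which finishes the case $m=0$. If $m\ge1$, then $U(a)\subseteq W$ and $d(c,a)\le4\rho(a)\le12\,d(a,B)$. Consequently,
\[
d(c,w)\le12\,d(a,B)+d(a,w)\le25\,d(w,B).\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}
We use three classical results.
\begin{enumerate}[label=\alph*.]
\item A continuum is locally connected if, for every $r>0$, it is a finite union of connected sets of diameter at most $r$ \cite[Chapter I]{Why}.
\item If a non-degenerate, locally connected continuum in $\Chat$ has no cut point, then each component of its complement is bounded by a Jordan curve \cite[Chapter VI]{Why}.
\item A Jordan curve in the plane bounds a quasidisc if there is a constant $C$ such that any two of its points $x,y$ are joined by a subarc of diameter at most $C|x-y|$ \cite{Ahl}.
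\end{enumerate}
The passage from a connected interior to a topological disc is familiar from self-similar tiles \cite{LRT}. The last step below is the standard argument for John domains \cite{NV}.

\begin{proof}[Proof of Theorem \ref{T:disc}]
Every non-empty open set contains a cusp. So Lemma~\ref{L:thick} shows that $U$ is connected. The set $W$ contains the complement of $\Delta(\infty;4)$, so the same lemma shows that $W$ is connected and that $W\cap\cP=\cP\setminus\cB(\infty)$. Hence $\overline W=\Chat\setminus U$ and $J=\partial U=\partial W$. By equivariance, every $B(c)$ is connected.

Let $0<r<1$. By \eqref{E:sep}, only finitely many $c\in\cB(\infty)$ have $\rho(c)\ge r$. Every other cusp of $\cB(\infty)$ lies in $B(c')$, where $c'$ is a child of one of these $c$ and $\rho(c')<r$. For a fixed $c$, \eqref{E:unit} shows that all but finitely many of the sets $B(c')$ lie in $\Delta(c;r/3)\subseteq B$. Thus $B$ is a finite union of closed connected sets of diameter at most $8r$, and it is locally connected.

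For any $x\in B$, the set $U\setminus\{x\}$ is connected and dense in $B\setminus\{x\}$, so $B$ has no cut point. By b, $J=\partial W$ is a Jordan curve. Its two sides are $U$ and $W$.

It remains to check the condition in c. Let $x,y\in J$ and $r=d(x,y)$. Since $J$ has diameter at most $8$, we may assume that $r<\frac13$. Then the segment $[x,y]$ avoids the cusp $\infty$.

Suppose first that the open segment misses $J$. It then divides one of the domains $U,W$ into two parts. Let $P$ be the part containing neither $\infty$ nor $z$. The thick path from a cusp $c\in P$ must cross the segment at some point $w$. Since $d(w,x)\le r$, we get $d(c,w)\le Mr$. So $P$ has diameter at most $(2M+1)r$, and $\partial P$ contains a subarc of $J$ from $x$ to $y$.

In general, replace each component of $[x,y]\setminus J$ by the subarc just obtained for its endpoints. This gives a path in $J$ from $x$ to $y$ of diameter at most $(4M+3)r$, which contains a subarc joining $x$ and $y$.
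\end{proof}

\section{First application: the dimension of the boundary}\label{S:dim}

\subsection{Descent of edges}\label{S:edges}
In this subsection the target is any generic point. Adjacent cusps have different heights, because $\partial\D(0)$ is a mirror. Let $e=\{c,c'\}$ be an edge of the Farey graph with $h(c)>h(c')$. We call $c$ the \emph{top} of $e$ and put $\rho(e):=\rho(c)$. The edge is \emph{terminal} if $s(c)=c'$. Define
\[
R:=\left\{\tau\in\D(0):\re\tau>\tfrac12,\ |\im\tau|<\tfrac12\right\},\qquad
X_3:=\left\{\tau\in\D(0):\re\tau>\tfrac12,\ \im\tau>\tfrac12\right\}.
\]
If $e$ is not terminal, there is a unique $\gamma_e\in\Gamma$ with
\[
\gamma_ec=\infty,\qquad\gamma_ec'=0,\qquad\tau(e):=\gamma_ez\in R\cup X_3 .
\]
Note that $\rho(e)=|\gamma_e'(z)|$ and $\rho(c')\le4\rho(e)$. For a target in $R$ we have $s(\infty)=1$. For a target in $X_3$ we have $s(\infty)=1+i$ and $s(0)=1/(1-i)$, and these two cusps are adjacent. We may thus define a new edge by
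\[
\sigma e:=\begin{cases}\{s(c),c'\},&\tau(e)\in R,\\ \{s(c),s(c')\},&\tau(e)\in X_3.\end{cases}
\]
Consider the following elements of $\Gamma$:
\[
g(w):=\frac1w-1,\qquad k(w):=\frac{(1-i)w-1}{w-1-i}.
\]
Let $f=g$ in the first case and $f=k$ in the second. In both cases $|f(\tau(e))|<1$ (see Section~\ref{S:markov}), so $f\gamma_e$ maps the top of $\sigma e$ to $\infty$ and its other endpoint to $0$. In particular, each edge has at most eight preimages under $\sigma$.

We have $1<|g'|<4$ on $R$ and $2<|k'|<6$ on $X_3$. Also, when $\sigma^2e$ is defined, its top has height at most $h(s(c))$. Therefore
\begin{equation}\label{E:exp}
\rho(e)<\rho(\sigma e)<6\rho(e),\qquad\rho(\sigma^2e)\ge2\rho(e).
\end{equation}
If $\sigma^ne'=e$, then the endpoints of $e'$ lie in $\cB(c)\cup\cB(c')$. By \eqref{E:sep} and Corollary~\ref{C:tiles}.i,
\begin{equation}\label{E:near}
e'\subseteq\Delta(c;18\rho(e)).
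\end{equation}

We divide $R$ into five parts:
\begin{gather*}
X_0:=R\setminus\big(\oD(1+i)\cup\oD(1-i)\big),\\
X_1^\pm:=\big(R\cap\D(1\pm i)\big)\setminus\oD(\pm i),\qquad X_2^\pm:=R\cap\D(\pm i).
\end{gather*}
We call these five sets and $X_3$ the \emph{states}. They are disjoint, open, and bounded by arcs of mirrors. The next proposition is proved in Section~\ref{S:markov}.

\begin{proposition}\label{P:markov}
Up to points on mirrors, the part outside $\F$ of each set on the left is the disjoint union of the sets on the right:
\[
\begin{array}{l|l}
g(X_0)&X_0,\ X_1^+,\ X_1^-\\[2pt]
g(X_1^\pm)&X_2^\mp\\[2pt]
g(X_2^+)&-iX_0,\ -iX_1^+,\ -iX_2^+,\ -iX_3\\[2pt]
g(X_2^-)&iX_0,\ iX_1^-,\ iX_2^-,\ X_3\\[2pt]
k(X_3)&iX_0,\ iX_1^+,\ iX_1^-,\ iX_2^+,\ iX_3,\ -X_0,\ -X_1^+,\ -X_1^-,\ -X_2^-.
\end{array}
\]
Each set on the right is entirely contained in the set on its left.
\end{proposition}

Let $\cG$ be the directed multigraph on the six states that has one arrow $Y\to X$ for each entry $\eps X$ in the row of $f(Y)$. Attach to this arrow the map $\phi(w)=f^{-1}(\eps w)$, which belongs to $\Gamma$ and sends $X$ into $Y$. The graph has loops. It is strongly connected, since $X_0\to X_1^\pm\to X_2^\mp\to X_3$ and $X_3$ leads to every state.

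For a path $\alpha=\alpha_1\cdots\alpha_n$ ending at $X$, put
\[
\phi_\alpha:=\phi_{\alpha_1}\circ\dots\circ\phi_{\alpha_n},\qquad r(\alpha):=\sup_X|\phi_\alpha'| .
\]
Suppose that $\tau(e)\in X$. By Proposition~\ref{P:markov}, the edges $e'$ with $\sigma^ne'=e$ correspond bijectively to the paths $\alpha$ of length $n$ ending at $X$, through
\begin{equation}\label{E:corr}
\gamma_{e'}=\phi_\alpha\gamma_e,\qquad\rho(e')=|\phi_\alpha'(\tau(e))|\,\rho(e).
\end{equation}
Apply \eqref{E:near} to $e=\{\infty,0\}$, with an arbitrary generic target in $X$. It shows that
\begin{equation}\label{E:pole}
|\phi_\alpha^{-1}(\infty)-\tau|\ge1/18\qquad\text{for all }\tau\in\overline X .
\end{equation}
As $\phi_\alpha$ is a M\"obius map, it follows that $|\phi_\alpha'|\asymp r(\alpha)$ on $\overline X$, uniformly in $\alpha$. Hence $r(\alpha\beta)\asymp r(\alpha)r(\beta)$. Moreover, $\phi_\alpha(X)$ has Euclidean diameter $\asymp r(\alpha)$ and contains a disc of radius $\asymp r(\alpha)$. By \eqref{E:exp}, $6^{-n}\le r(\alpha)\le2^{-\lfloor n/2\rfloor}$.

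The number of paths grows exponentially, so there is a unique $\delta>0$ such that
\begin{equation}\label{E:delta}
\lim_{n\to\infty}\frac1n\log\sum_{|\alpha|=n}r(\alpha)^\delta=0 .
\end{equation}
We now follow Bowen's method \cite{BowQ}. An infinite path $\omega_1\omega_2\cdots$ determines a point $\pi(\omega_1\omega_2\cdots)$, the intersection of the nested sets $\phi_\alpha(\overline X)$ over its prefixes $\alpha$. By the above estimates, $\log|\phi_{\omega_1}'(\pi(\omega_2\omega_3\cdots))|$ is a H\"older function on a mixing shift of finite type. Such a function has a Gibbs measure \cite[Chapter 1]{BowE}. Applying this to $\delta$ times the function, we obtain a shift-invariant probability measure $m$ on bi-infinite paths whose cylinders satisfy
\begin{equation}\label{E:gibbs}
m[\alpha]\asymp r(\alpha)^\delta .
\end{equation}
For fixed $C>1$, an infinite path has a bounded number of prefixes $\alpha$ with $r/C\le r(\alpha)\le Cr$. Therefore
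\begin{equation}\label{E:count}
\#\{\alpha: r/C\le r(\alpha)\le Cr\}\ll r^{-\delta}.
\end{equation}

For a non-terminal edge $e$, let $L(e)$ be the set of limits of the tops of $e_n$, over all sequences with $e_0=e$ and $\sigma e_{n+1}=e_n$. These limits exist by \eqref{E:exp} and \eqref{E:near}.

\begin{lemma}\label{L:limit}
We have $\cH^\delta(L(e))>0$. Moreover, there is an absolute constant $\eta>0$ such that $L(e)$ lies in no strip of width $\eta\rho(e)$ in the $u$-plane.
\end{lemma}

\begin{proof}
Let $\tau(e)\in X$. Push forward to $L(e)$ the measure induced by $m$ on the left-infinite paths ending at $X$. Let $r<\rho(e)$. A sequence $(e_n)$ with limit in $\Delta(x;r)$ contains an edge $e'$ with $r/6<\rho(e')\le r$. By \eqref{E:near} and \eqref{E:sep}, the endpoints of $e'$ are within $21r$ of $x$, and there are boundedly many such edges. Each contributes mass $\ll(r/\rho(e))^\delta$, by \eqref{E:corr} and \eqref{E:gibbs}. The mass distribution principle gives $\cH^\delta(L(e))>0$.

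By \eqref{E:corr}, the infinite set $L_X:=\gamma_eL(e)$ depends only on $X$, and $\phi^{-1}(L_Y)\subseteq L_X$ for every arrow $Y\to X$. The loop at $Y=X_2^-$ carries the map $\phi(w)=1/(1+iw)$. If $L_Y$ were contained in a circle of $\Chat$, then $\phi$ would preserve that circle, and $\operatorname{tr}^2/\det$ would be real for its matrix. But $\operatorname{tr}^2/\det=i$. By strong connectivity, no $L_X$ is contained in a circle of $\Chat$.

Choose four points of $L_X$ that lie on no such circle. For $\tau\in\overline X$, their images under $w\mapsto1/(w-\tau)$ are not collinear. By \eqref{E:pole}, these images are finite and depend continuously on $\tau$. By compactness they lie in no strip of some fixed width $\eta$. Rescaling by $\gamma_e^{-1}$ finishes the proof.
\end{proof}

\subsection{Boundary edges}
We return to the notation of Section~\ref{S:disc}. A \emph{boundary edge} is an edge with exactly one endpoint in $\cB(\infty)$. Observe that
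\begin{equation}\label{E:colour}
c\in\cB(\infty)\iff s(c)\in\cB(\infty)\qquad\text{for every cusp }c\ne\infty .
\end{equation}
Thus a boundary edge whose top is not $\infty$ is not terminal.

\begin{lemma}\label{L:bdry}
\begin{enumerate}[label=\roman*.]
\item There is a finite set of non-terminal edges into which every boundary edge not containing $\infty$ is mapped by some $\sigma^n$, $n\ge0$.
\item If $e$ is a boundary edge with $\rho(e)<\frac14$, then $L(e)\subseteq J$.
\item There is a constant $C$ such that, for all $x\in J$ and all small $r>0$, some boundary edge $e$ has its top in $\Delta(x;Cr)$ and satisfies $r/C\le\rho(e)\le Cr$.
\end{enumerate}
\end{lemma}

\begin{proof}
i. By \eqref{E:colour}, $\sigma$ maps a boundary edge not containing $\infty$ to a boundary edge. All boundary edges have $\rho(e)\le1$. So, by \eqref{E:exp}, the iteration reaches one of the edges $\{\infty,a\}$ with $a\in E$. Take the set of $\sigma$-preimages of these edges.

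ii. The endpoints of $e$ and of its iterated preimages have size less than $1$, so none of them is $\infty$. By \eqref{E:colour}, all these preimages are boundary edges. Their limit points therefore belong to $B\cap\overline W=J$.

iii. Let $r<1/144$. The point $x$ is not a cusp, and it is a limit of cusps both in and out of $\cB(\infty)$. By \eqref{E:sep}, there is a cusp $c\in\Delta(x;r)$ of either kind with $\rho(c)\le r$. Let $v$ be the first cusp of its orbit with $\rho(v)>r$. By \eqref{E:colour}, $v$ is of the same kind as $c$. Apply Corollary~\ref{C:tiles}.i to the predecessor of $v$, and then \eqref{E:sep}. We get
\begin{equation}\label{E:xv}
d(x,v)\le r+4r+\sqrt{r\rho(v)}\le6\sqrt{r\rho(v)} .
\end{equation}

Suppose that $v=t_k$ with $k\ge1$. Move $v$ to $\infty$, so that $t_{k-1}$ becomes a child $b$ and $x\in\oD(b)$. Then $|x-z|\le2|b-z|$. In the original coordinates, this says
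\[
d(x,v)\ge\tfrac12\sqrt{\rho(v)\rho(t_{k-1})}\ge\tfrac12\sqrt{\rho(v)},
\]
which contradicts \eqref{E:xv}. Hence $U(v)$ is contained in $U$ or in $W$, and so $d(x,v)\ge\rho(v)/3$. With \eqref{E:xv}, this gives $\rho(v)\le324r$ and $d(x,v)\le108r$.

We have found two such cusps, $v_1\in\cB(\infty)$ and $v_2\notin\cB(\infty)$. Move $v_1$ to $\infty$ and the target into $\F$. Then $v_2$ becomes $p/q$, where $|q|\le216$ by \eqref{E:sep} and $|qz-p|\le18$. This leaves finitely many possibilities for $p/q$, independently of the target. For each of them, fix a path from $\infty$ to $p/q$ in the Farey graph.

One edge of this path comes from a boundary edge. Let $p_1/q_1$ be its top and $p_2/q_2$ its other endpoint, with heights $h_1>h_2$. The numerators and denominators are bounded, so $h_1\ll1$. Also
\[
1=|p_1q_2-p_2q_1|\le|q_2|h_1+|q_1|h_2\ll h_1 .
\]
Thus the top has size $\asymp1$ and lies at distance $|q_1|/h_1\ll1$ from $\infty$. Returning to the original coordinates multiplies both quantities by $\rho(v_1)\asymp r$.
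\end{proof}

\subsection{Proof of Theorem \ref{T:dim}}
By Lemma~\ref{L:bdry}.i, \eqref{E:corr}, and \eqref{E:count}, there are $\ll r^{-\delta}$ boundary edges with $r/C\le\rho(e)\le Cr$. By Lemma~\ref{L:bdry}.iii, the balls of radius $Cr$ around their tops cover $J$. So $\cH^\delta(J)<\infty$. Lemma~\ref{L:limit} and parts ii and iii of Lemma~\ref{L:bdry} give $\cH^\delta(J)>0$.

The same lemmas and \eqref{E:near} show that, for all $x\in J$ and all small $r$, the set $J\cap\Delta(x;20Cr)$ lies in no strip of width $\eta r/C$. Thus $J$ has no tangent at $x$. These conclusions do not depend on whether we use the coordinate $u$ or $w$, since the change of coordinates is conformal near $J$.

A Jordan curve of finite $\cH^1$-measure is rectifiable and has a tangent almost everywhere \cite[Chapter 3]{Fal}. Therefore $\delta>1$. The boundary of a quasidisc has Hausdorff dimension less than $2$ \cite{GV}, so $\delta<2$ by Theorem~\ref{T:disc}. \qed

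\section{Second application: exceptions to Serret's theorem}\label{S:serret}

Let $\Lambda$ be the set of points $\pi(\omega)$, where $\omega$ ranges over the infinite paths of $\cG$.

\begin{lemma}\label{L:Lambda}
We have $0<\cH^\delta(\Lambda)<\infty$.
\end{lemma}

\begin{proof}
Given a small $r>0$, stop each infinite path at its first prefix $\alpha$ with $r(\alpha)\le r$. Then $r(\alpha)\asymp r$, and there are $\ll r^{-\delta}$ such prefixes. The closures of the corresponding sets $\phi_\alpha(X)$ cover $\Lambda$, which gives the upper bound.

These sets are pairwise disjoint by Proposition~\ref{P:markov}. Each has diameter $\asymp r$ and contains a disc of radius $\asymp r$. So a disc of radius $r$ meets boundedly many of their closures, and its $\pi_*m$-measure is $\ll r^\delta$. This gives the lower bound.
\end{proof}

\begin{lemma}\label{L:merge}
Let $z$ be generic. There are two disjoint orbits of $s_z$ if and only if $z\in\Gamma\Lambda$.
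\end{lemma}

\begin{proof}
Having intersecting orbits is an equivalence relation on the cusps, and the Farey graph is connected. So two disjoint orbits exist if and only if the endpoints of some edge $e$ have disjoint orbits.

We claim that the latter holds for $e$ if and only if no edge $\sigma^ne$ is terminal. If some $\sigma^ne$ is terminal, the two orbits clearly meet. Conversely, suppose that they meet at $v$ and that $\sigma^ne$ is defined for all $n$. By \eqref{E:exp}, both endpoints of $\sigma^ne$ lie on the orbit of $v$ when $n$ is large. Then $\sigma^ne=\{c,s^j(c)\}$ for some $j\ge1$. As $s(c)$ is the lowest neighbour of $c$, we must have $j=1$. So $\sigma^ne$ is terminal, a contradiction.

By Proposition~\ref{P:markov}, if no $\sigma^ne$ is terminal, then $\gamma_ez\in\Lambda$. Conversely, let $\gamma z=\pi(\omega)$. A generic point of $\phi_\alpha(\overline X)$ belongs to $\phi_\alpha(X)$. Hence the iterates of the edge $\gamma^{-1}\{\infty,0\}$ follow $\omega$ forever.
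\end{proof}

\begin{proof}[Proof of Theorem \ref{T:serret}]
Let $z$ be generic and not quadratic over $\Q(i)$, so that its stabilizer in $\Gamma$ is trivial. Take $\gamma\in\Gamma$, and put $z'=\gamma z$ and $c=\gamma^{-1}\infty$. Let $M_j$ and $M_n'$ be the maps of \eqref{E:Mn} for $z$ and $z'$. Then
\begin{align*}
M_j^{-1}&:\ \big(z,\,s^j(\infty),\,s^{j+1}(\infty)\big)\longmapsto(z_j,\infty,0),\\
(M'_n)^{-1}\gamma&:\ \big(z,\,s^n(c),\,s^{n+1}(c)\big)\longmapsto(z'_n,\infty,0).
\end{align*}
These two maps differ by a rotation if and only if $s^j(\infty)=s^n(c)$. Since the stabilizer of $z$ is trivial, they also differ by a rotation if and only if $z_n'\in\cU z_j$. Thus $z$ and $\gamma z$ have a common tail exactly when the orbits of $\infty$ and $c$ meet.

As $\gamma$ varies, $c$ runs over all cusps. By Lemma~\ref{L:merge}, $z\in\cS$ if and only if $z\in\Gamma\Lambda$. Hence $\cS$ and $\Gamma\Lambda$ agree outside a countable union of mirrors and points. That union is $\cH^\delta$-null, because $\delta>1$ by Theorem~\ref{T:dim}. The theorem now follows from Lemma~\ref{L:Lambda} and the countability of $\Gamma$.
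\end{proof}

\section{Proof of Proposition \ref{P:markov}}\label{S:markov}

We first record which of the eight discs $\D(a)$, with $a\in\cU\cup(1+i)\cU$, contain each state:
\[
\begin{array}{c|c|c|c|c}
\text{state}&X_0&X_1^\pm&X_2^\pm&X_3\\ \hline
\text{centres }a&1&1,\ 1\pm i&1,\ 1\pm i,\ \pm i&1,\ 1+i,\ i
\end{array}
\]
Each state is disjoint from the closures of the other discs. To check this, note that $\re\tau>\frac12$ implies $|\tau-1|<|\tau|$ and $|\tau-1\mp i|<|\tau\mp i|$, while $\im\tau>\frac12$ implies $|\tau-i|<|\tau|$. The centres for $\eps X$ are those for $X$ multiplied by $\eps$. The twenty-four sets $\eps X$ partition the generic points of $\D(0)\setminus\F$.

Let $\tau'=g(\tau)$. Direct substitution gives
\begin{align*}
|\tau|<1&\iff|\tau'+1|>1, & \re\tau>\tfrac12&\iff|\tau'|<1,\\
\pm\im\tau<\tfrac12&\iff|\tau'+1\pm i|>1, & |\tau\mp i|<1&\iff\pm\im\tau'<-\tfrac12,\\
|\tau-1\mp i|<1&\iff|\tau'\pm i|<1 .
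\end{align*}
The first three equivalences show that
\[
g(R)=\D(0)\setminus\big(\oD(-1)\cup\oD(-1+i)\cup\oD(-1-i)\big).
\]
By the table, each set $\eps X$ is contained in $g(R)$ or disjoint from it. Those contained in it fall into three groups.
\begin{enumerate}[label=\roman*.]
\item In $\im\tau'>\frac12$ we have $iX_0$, $iX_1^-$, $iX_2^-$, and $X_3$. By the fourth equivalence, these form the row of $g(X_2^-)$.
\item In $\im\tau'<-\frac12$ we have $-iX_0$, $-iX_1^+$, $-iX_2^+$, and $-iX_3$. These form the row of $g(X_2^+)$.
\item In $|\im\tau'|<\frac12$ we have the five states inside $R$. Among them, only $X_2^\mp$ meets $\D(\mp i)$. By the fifth equivalence, it forms the row of $g(X_1^\pm)$. The other three form the row of $g(X_0)$.
\end{enumerate}

Finally, let $\tau'=k(\tau)$. We have
\[
|\tau-1-i|^2-|(1-i)\tau-1|^2=1-|\tau|^2,
\]
and
\[
\tau'-1=\frac{-i(\tau-1)}{\tau-1-i},\qquad\tau'+i=\frac{\tau-i}{\tau-1-i}.
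\]
So the conditions $|\tau|<1$, $\im\tau>\frac12$, and $\re\tau>\frac12$ are equivalent to $|\tau'|<1$, $|\tau'-1|>1$, and $|\tau'+i|>1$, respectively. That is,
\[
k(X_3)=\D(0)\setminus\big(\oD(1)\cup\oD(-i)\big).
\]
The sets $\eps X$ whose centres include neither $1$ nor $-i$ are the nine listed in the last row. \qed

\section{Further questions}

Equation \eqref{E:delta} involves only finitely many M\"obius maps, so $\delta$ should be accessible to rigorous numerical methods. We have not attempted this.

\begin{question}
What is the numerical value of $\delta$?
\end{question}

Our proof uses the square grid, in Proposition~\ref{P:outer} and Lemma~\ref{L:ray}. Natural extensions are also available for the nearest integer algorithms over $\Q(\sqrt{-d})$ with $d=2,3,7,11$ \cite{ENN23}.

\begin{question}
For which of these algorithms are the fibres quasidiscs? Does the dimension of their boundaries again measure the failure of Serret's theorem?
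\end{question}

\end{document}
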